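# A short proof of Mironov's theorem on commuting matrix differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov embedded the ring of meromorphic functions with a fixed polar curve on a singular rational surface into the ring of $2\times2$ matrix differential operators in two variables. He did so by showing that a Baker–Akhiezer module is free of rank two. We give a short elementary proof of both statements. Before the gluing condition is imposed, the module has an evident basis. After a triangular change of this basis, the gluing condition says only that one coordinate is divisible by $\partial_y$. The proof also exhibits Mironov's operators as Darboux transforms of operators with constant coefficients.

## 1. Statements and earlier work

### The surface

Fix linearly independent vectors $a,b\in\mathbb C^2$. Let $\Gamma$ be obtained from $\mathbb P^1\times\mathbb P^1$, with coordinates $(z_1:w_1,\ z_2:w_2)$, by gluing two lines:
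$$(a,t)\sim(t,b),\qquad t\in\mathbb P^1 .$$
Let $f=\alpha z_1z_2+\beta z_1w_2+\gamma w_1z_2+\delta w_1w_2$ be a nonzero form such that, for some $A\in\mathbb C^*$,
$$f(a,t)=A\,f(t,b)\qquad\text{for all }t\in\mathbb C^2. \tag{1}$$

Let $R_n$ be the space of functions $h/f^n$, where $h$ is a form of bidegree $(n,n)$. Thus $\dim R_n=(n+1)^2$, and $R=\bigcup_n R_n$ is the ring of meromorphic functions on $\mathbb P^1\times\mathbb P^1$ with poles only on $f=0$. The corresponding ring for $\Gamma$ is
$$A_f=\{\lambda\in R:\ \lambda(a,t)=\lambda(t,b)\text{ whenever }f(a,t)\ne0\}.$$

Let $\mathcal O$ be the ring of germs of holomorphic functions of $(x,y)$ at $0\in\mathbb C^2$. The main theorem of [1] is the following.

**Theorem A** ([1, Theorem 1]). *There is an embedding of $\mathbb C$-algebras*
$$A_f\hookrightarrow \operatorname{Mat}_2\big(\mathcal O[\partial_x,\partial_y]\big).$$

### The Baker–Akhiezer module

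Mironov obtains his embedding from a more precise statement, which we also prove. Let $K$ be either $\mathcal O$ or its field of fractions $\mathcal M$. Put $\mathcal D=K[\partial_x,\partial_y]$, and let $\mathcal D_n$ be the set of operators of order at most $n$.

Suppose that $f$ does not vanish identically on the glued lines. Choose $\Lambda\in\mathbb C$. Choose $F_1,F_2\in R_1$ such that $1,F_1,F_2$ are linearly independent and each difference $F_i(a,t)-F_i(t,b)$ is constant. Set
$$E=e^{xF_1+yF_2},\qquad N(n)=(K\otimes_{\mathbb C}R_n)\,E,$$
$$M(n)=\{\psi\in N(n):\ \psi(a,t)=\Lambda\,\psi(t,b)\text{ whenever }f(a,t)\neq 0\}.$$
Then $N=\bigcup_n N(n)$ is a left $\mathcal D$-module. Its submodule $M=\bigcup_n M(n)$ is the *Baker–Akhiezer module*.

**Theorem B** (cf. [1, Theorem 2], [2, Theorem 2]). *Let $K=\mathcal M$, or let $K=\mathcal O$ and $\Lambda\ne1$. Then $M(1)$ is a free $K$-module of rank two, and every $K$-basis of $M(1)$ is a $\mathcal D$-basis of $M$. If $\Psi$ is the column formed by such a basis, the equation*
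$$D(\lambda)\Psi=\lambda\Psi$$
*defines an embedding $D:A_f\hookrightarrow\operatorname{Mat}_2(\mathcal D)$.*

The remaining case, $K=\mathcal O$ and $\Lambda=1$, is settled in §3.2. There $M$ is still free of rank two, but it is not generated by $M(1)$. So the hypothesis of Theorem B cannot be dropped.

### Earlier proofs

The simplest earlier proof I know is Mironov's [1], which also appears in Melnik and Mironov [2, §§3–4]. It has three parts.

1. The leading part of a hypothetical relation between two elements of $M(1)$ is restricted to the polar curve. Its coefficients are eliminated one after another by evaluation at intersection points with auxiliary curves in general position.
2. The elimination requires a determinant of values at these points to be nonzero. This is left to direct verification. The resulting expression, which involves a square root, is recorded in [2, §4].
3. Generation is deduced by computing the rank of each $M(n)$ and comparing ranks.

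Rothstein [4] gives a general construction of such embeddings using the Fourier–Mukai transform. The later difference analogues of Mironov and Nakayashiki [5] are deduced from the results of [2].

### What is new

The proof below uses none of these three parts. It solves the gluing condition directly, which gives independence and generation together, with an explicit basis. It quotes no theorem and needs no general position argument. It also works over $\mathcal O$, where equality of ranks would not imply equality of modules. To my knowledge, the Darboux description of these operators and the treatment of $\Lambda=1$ in §3 are also new.

Several ideas are borrowed. The passage from a free module to commuting operators is Nakayashiki's [3]. The observation that changing $F_1,F_2$ amounts to a linear change of $x,y$ is made in [2]. Dividing by a function $\tau$ in order to turn an annihilation condition into a divisibility condition is a device from scalar Darboux transformations; see Berest and Kasman [6], who extend a method of G. Wilson.

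## 2. Proof of Theorems A and B

### Step 1. Coordinates

Use the basis $a,\,Ab$ of $\mathbb C^2$ in both factors. Then (1) reads $f(1,0,t_1,t_2)=f(t_1,t_2,0,1)$, that is, $\alpha=\beta=\delta$.

If $\delta=0$, then $f=\gamma w_1z_2$ vanishes on the glued lines, and only Theorem A is at issue. In this case $R=\mathbb C[z_1/w_1,\ w_2/z_2]$ is a polynomial ring, and we send its two generators to $\partial_xI$ and $\partial_yI$.

Otherwise, rescale $f$ so that $\delta=1$. With $\kappa=1-\gamma$ we have
$$f=(z_1+w_1)(z_2+w_2)-\kappa\, w_1z_2 .$$
Put
$$p=\frac{(z_1+w_1)z_2}{f},\qquad q=\frac{w_1(z_2+w_2)}{f},\qquad v=\frac{w_1z_2}{f},\qquad u=p-q .$$
Then $1,u,v,p$ is a basis of $R_1$. Moreover $pq=(1+\kappa v)v$, or
$$p^2=up+v+\kappa v^2. \tag{2}$$

The pairs of glued points outside $f=0$ are $P_s=(1:0,\ s:1-s)$ and $Q_s=(s:1-s,\ 0:1)$, for $s\in\mathbb C$. At these points
$$(u,v,p)(P_s)=(s,0,s),\qquad (u,v,p)(Q_s)=(s-1,0,0). \tag{3}$$

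By (3), the functions $F\in R_1$ with $F(P_s)-F(Q_s)$ constant form the span of $1,u,v$. Hence $xF_1+yF_2=x'u+y'v+\ell$, where $x',y',\ell$ are linear forms in $x,y$ and $x',y'$ are independent. The factor $e^\ell$ is a unit of $K$, so it does not affect $N(n)$ or $M(n)$. Taking $x',y'$ as the variables, we may assume that
$$E=e^{xu+yv}.$$

### Step 2. The module without gluing

The space $R_n$ is spanned by products of $n$ elements of $R_1$. By (2), it is therefore spanned by the monomials
$$u^iv^j\quad(i+j\le n),\qquad u^iv^jp\quad(i+j\le n-1).$$
There are $(n+1)^2$ of them, so they form a basis. Now $\partial_x^i\partial_y^j$ acts on $E$ and on $pE$ as multiplication by $u^iv^j$. Thus every element of $N(n)$ is uniquely of the form
$$L_1E+L_2(pE),\qquad L_1\in\mathcal D_n,\quad L_2\in\mathcal D_{n-1}. \tag{4}$$

### Step 3. The gluing condition

The module $M$ is the kernel of the $\mathcal D$-linear map
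$$J:N\to K[s]\,e^{xs},\qquad J\psi=\psi(P_s)-\Lambda\psi(Q_s).$$
By (3),
$$J(E)=\tau e^{xs},\qquad J(pE)=\partial_xe^{xs},\qquad\text{where }\tau=1-\Lambda e^{-x}. \tag{5}$$
The hypothesis of Theorem B says that $\tau$ is a unit of $K$. Put
$$\varphi=E/\tau,\qquad \psi_1=\partial_y\varphi,\qquad \psi_2=pE-\partial_x\varphi .$$
Then $J\varphi=e^{xs}$ and $J\psi_2=0$.

The element (4) equals $(L_1\circ\tau+L_2\partial_x)\varphi+L_2\psi_2$. This triangular change of coordinates is invertible, so every $\psi\in N(n)$ is uniquely of the form
$$\psi=L\varphi+L_2\psi_2,\qquad L\in\mathcal D_n,\quad L_2\in\mathcal D_{n-1}.$$
Write $L=\sum k_{ij}\,\partial_x^i\partial_y^j$ with $k_{ij}\in K$. Then
$$J\psi=Le^{xs}=\sum_i k_{i0}\,s^i\,e^{xs}.$$
This vanishes exactly when all $k_{i0}$ vanish, that is, when $L=L_0\partial_y$ for some $L_0\in\mathcal D_{n-1}$, necessarily unique. Therefore $M(n)$ consists precisely of the elements
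$$L_0\psi_1+L_2\psi_2,\qquad L_0,L_2\in\mathcal D_{n-1},$$
and this expression is unique.

So $\psi_1,\psi_2$ is both a $K$-basis of $M(1)$ and a $\mathcal D$-basis of $M$. Any other $K$-basis of $M(1)$ differs from it by a matrix in $GL_2(K)$, and is therefore also a $\mathcal D$-basis of $M$.

### Step 4. The embedding

Let $\Psi$ be the column formed by any $\mathcal D$-basis of $M$. For $\lambda\in A_f$ we have $\lambda M\subset M$, so there is a unique $D(\lambda)\in\operatorname{Mat}_2(\mathcal D)$ with $D(\lambda)\Psi=\lambda\Psi$. Elements of $A_f$ do not depend on $x,y$, so
$$D(\lambda)D(\mu)\Psi=\lambda\mu\Psi .$$
By uniqueness, $D$ is a homomorphism of $\mathbb C$-algebras. It is injective because $\lambda\Psi=0$ forces $\lambda=0$.

This proves Theorem B. Taking $K=\mathcal O$, $(F_1,F_2)=(u,v)$ and any $\Lambda\neq1$ gives Theorem A. $\qquad\blacksquare$

## 3. Complements

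Nothing in this section is needed for Theorems A and B. We keep the coordinates of Step 1 and write $\tau'=\Lambda e^{-x}$ for the derivative of $\tau$. The definitions of $\psi_1,\psi_2$ give
$$\psi_1=\frac v\tau\,E,\qquad \psi_2=\Big(p-\frac u\tau+\frac{\tau'}{\tau^2}\Big)E,\qquad vpE=\partial_x\psi_1+\partial_y\psi_2. \tag{6}$$

### 3.1. The operators are Darboux transforms

Apply Step 4 to the ring $R$, the module $N$ and the basis $\Psi_0=(E,pE)^{\top}$. By (2), this gives an embedding $C$ of $R$ into matrix operators with constant coefficients:
$$C(u)=\partial_xI,\qquad C(v)=\partial_yI,\qquad C(p)=\begin{pmatrix}0&1\\ \partial_y+\kappa\partial_y^2&\partial_x\end{pmatrix}.$$
Restricting $C$ to $A_f$ already proves the bare existence statement of Theorem A. However, $C$ ignores the gluing, and it is Step 3 that produces Mironov's operators and their eigenfunctions on $\Gamma$.

The two embeddings are related as follows. We have $(\psi_1,\psi_2)^\top=S\Psi_0$, where
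$$S=\begin{pmatrix}\partial_y\circ\tau^{-1}&0\\ -\partial_x\circ\tau^{-1}&1\end{pmatrix}.$$
For $\lambda\in A_f$, both $D(\lambda)S$ and $S\,C(\lambda)$ send $\Psi_0$ to $\lambda S\Psi_0$. Since $\Psi_0$ is a basis of $N$,
$$D(\lambda)\,S=S\,C(\lambda).$$
Thus the whole ring is obtained from constant coefficient operators by one first-order Darboux transformation. For example, $D(v)=\partial_yI$ and
$$D(vp)=\begin{pmatrix}\tau^{-1}\partial_x\partial_y&\tau^{-1}\partial_y^2\\[1mm] \partial_x\circ(1-\tau^{-1})\partial_x+\tau(\partial_y+\kappa\partial_y^2)&\ \partial_x\circ(1-\tau^{-1})\partial_y\end{pmatrix}.$$

**Comparison with the example in [1, §3.2].** There $\kappa=\Lambda=1$, $F_1=u+2v$ and $F_2=-u+2v$. If $X,Y$ are the variables of [1], then $x=X-Y$ and $y=2(X+Y)$. Over $\mathcal M$, the basis used in [1] is
$$\chi_1=\tau\psi_1,\qquad \chi_2=\frac{\tau^2}{\tau'}(\psi_2-\tau\psi_1).$$
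For $\lambda_2=z_1w_1z_2^2/f^2=v(p-v)$, formula (6) gives
$$\lambda_2\chi_1=\Big(\frac1\tau\,\partial_x\partial_y-\frac{\tau'}{\tau^2}\,\partial_y\Big)\chi_1+\frac{\tau'}{\tau^2}\,\partial_y^2\chi_2 .$$
Substituting $\partial_x=\frac12(\partial_X-\partial_Y)$ and $\partial_y=\frac14(\partial_X+\partial_Y)$ yields exactly the first row of $D(\lambda_2)$ printed in [1].

### 3.2. Holomorphic coefficients when $\Lambda=1$

**Proposition.** *Let $K=\mathcal O$ and $\Lambda=1$. Then $M$ is a free $\mathcal D$-module of rank two, so Step 4 still gives an embedding. However, $M(1)$ does not generate $M$.*

*Proof.* By Step 2, $N$ is free on $E,pE$. Define a $\mathcal D$-linear map $\pi:N\to\mathcal D$ by $\pi(E)=\tau$ and $\pi(pE)=\partial_x$. By (5), $J\psi=\pi(\psi)e^{xs}$. As in Step 3, it follows that $M=\pi^{-1}(\mathcal D\partial_y)$.

The element $\xi=(\partial_x+1)E-\tau pE$ satisfies
$$\pi(\xi)=(\partial_x+1)\circ\tau-\tau\partial_x=\tau'+\tau=1 .$$
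Hence
$$N=\mathcal D\xi\oplus\ker\pi,\qquad M=\mathcal D\partial_y\xi\oplus\ker\pi .$$
In each decomposition the first summand is free of rank one. So $M\cong N\cong\mathcal D^2$.

For the last assertion we use Theorem B over $\mathcal M$. Any element of $M(1)$ is $k_1\psi_1+k_2\psi_2$ with $k_1,k_2\in\mathcal M$. Expand it in the basis $E,uE,vE,pE$. By (6), the coefficient of $E$ is $k_2\tau'/\tau^2$. This must be holomorphic, so $k_2\in\tau^2\mathcal O$.

Consequently every element of $\mathcal D\,M(1)$ has its $\psi_2$-coordinate in $\mathcal D\circ\tau^2$. But $vpE$ lies in $M$, and by (6) its $\psi_2$-coordinate is $\partial_y$. This is not in $\mathcal D\circ\tau^2$, because $\partial_y\circ\tau^{-2}=\tau^{-2}\partial_y$ has a pole along $x=0$. $\qquad\blacksquare$

Thus, when $\Lambda=1$, the generation statement of [1, Theorem 2] must be read with meromorphic coefficients, or at a base point where $\tau\ne0$. This agrees with the example in [1], whose coefficients have poles along $X=Y$.
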